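\documentclass{amsart}
\usepackage{amssymb,enumerate,url}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}

\title[A converse to the Manin--Drinfeld theorem]{A converse to the Manin--Drinfeld theorem in every Hecke factor of the modular Jacobian}
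\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ exceed an effective absolute constant. We show that the cusps are the only points of the modular curve $X(N)$ which become torsion in even one primitive Hecke factor of its Jacobian. Every other algebraic point, whatever its degree, has normalised N\'eron--Tate height at least $h(j)+c\log N$ in every such factor. Hence, on a twist of $X(N)$ over any number field, one factor of rank zero confines the Chabauty--Coleman set to the cusps at all primes. It also follows that, for each weight two newform on $\Gamma_0(M)$ with $M$ large and each imaginary quadratic field, some ring class twist of conductor dividing $M$ has a simple central zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a lower bound for the height of an algebraic point of $X(N)$ in an individual factor of the Jacobian. The bound is uniform in the level, the factor and the point, and its only exceptions are the cusps. We first explain the question and state the theorem. We then describe its consequences for Chabauty's method and for Heegner points, sketch the proof, and say what the method leaves open.

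\subsection{Torsion in quotients of modular Jacobians}
Mazur's work \cite{Maz78} on Galois representations of elliptic curves starts from a quotient of a modular Jacobian of Mordell--Weil rank zero. A rational point of the curve becomes torsion in this quotient, and one wants to conclude that it is a cusp. Cusps are torsion, by Manin and Drinfeld \cite{Man72,Dri73}. In the other direction, Mazur's formal immersion argument applies only to points which meet a cusp at some prime. Several curves of interest have no such quotient at all. The split Cartan curve of level $13$ is one of them, and Balakrishnan--Dogra--M\"uller--Tuitman--Vonk \cite{BDMTV} found its rational points by computing $p$-adic heights instead.

Both the strength of a rank zero quotient and the obstruction to its existence are aspects of one problem.

\begin{question}
Which points of a modular curve become torsion in a given factor of its Jacobian?
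\end{question}

For the whole Jacobian of $X_0(p)$, this was answered by Baker \cite{Bak00} and Tamagawa \cite{Tam01}. For a fixed factor of dimension at least two there are finitely many such points \cite{Ray83}, and finitely many of small height \cite{Ull98,Zha98}. Michel--Ullmo \cite{MU98} showed, for squarefree $N$ prime to $6$, that all but finitely many points of $X_0(N)$ have height $\gg\log N$ in $J_0(N)$. These finiteness theorems do not identify the exceptions.

On $X_0(N)$ one cannot expect a simple answer for every factor: an elliptic quotient has infinitely many torsion points. We show that on $X(N)$ there is one. Let $J(N)$ be the Jacobian of $X(N)$ over $\Qbar$. A \emph{Hecke factor} is a nonzero abelian subvariety $B\subset J(N)$ stable under $\SL_2(\Z/N)$ and under the Hecke operators $T_\ell$ for $\ell\nmid N$. It is \emph{primitive} if it is orthogonal to the image of $J(M)$ for each proper divisor $M$ of $N$. For prime $N$ this condition is empty. Write $P_B\in B(\Qbar)\otimes\Q$ for the orthogonal projection of the class of $P-\infty$.

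\begin{theorem}\label{thm:main}
There are effective absolute constants $N_0$ and $c>0$ with the following property. Let $N\ge N_0$, let $B$ be a primitive Hecke factor of $J(N)$, and let $P\in X(N)(\Qbar)$ be any point other than a cusp. Then
\[
\langle P_B,P_B\rangle\ \ge\ \frac{\dim B}{\deg j}\,\bigl(h(j(P))+c\log N\bigr).
\]
In particular, $P$ has infinite order in $B$.
\end{theorem}

Here $j:X(N)\to\PP^1$ is the $j$-invariant and $h$ is the absolute logarithmic Weil height. Up to isogeny, every Hecke factor is a product of primitive factors of various levels. So the theorem answers the question throughout the tower of curves $X(N)$, apart from the factors which come from finitely many levels.

\begin{Remark}
Some levels must be excluded, since $X(6)$ has genus one. The proof allows the coefficient $1$ of $h(j(P))$ to be replaced by $2-\varepsilon$, with $N_0$ and $c$ depending on $\varepsilon$. By Proposition~\ref{prop:formula} it cannot exceed $2$.
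\end{Remark}

\subsection{Notation}
We put $X=X(N)$, $J=J(N)$ and $G=\SL_2(\Z/N)$. The N\'eron--Tate pairing $\langle\ ,\ \rangle$ is absolute, and is normalised so that $\frac12\langle x,x\rangle$ is the canonical height of the theta divisor. For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$, and $w_v=[K_v:\Q_v]/[K:\Q]$. We write $\cH$ for the upper half plane, with coordinate $\tau=x+iy$, and $\cF$ for the usual fundamental domain of $\SL_2(\Z)$. The letters $p,\ell$ denote primes, and $d(N)$ is the number of divisors of $N$. Implied constants are effective, and absolute unless indicated. The level $N$ is always taken sufficiently large.

\subsection{Rank zero factors and Chabauty--Coleman}
By a \emph{twist} of $X(N)$ over a number field $K$ we mean a model $X'/K$ on which $j$ is defined over $K$. An example is the curve which classifies elliptic curves with a prescribed symplectic Galois module as $N$-torsion. For prime level, the Jacobians and $L$-functions of these curves are studied by Studnia \cite{Stu25}, with a view to Mazur's method.

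\begin{corollary}\label{cor:chab}
Let $N\ge N_0$, let $X'/K$ be a twist of $X(N)$, and let $B$ be a primitive Hecke factor which is defined over $K$ in the Jacobian of $X'$.
\begin{enumerate}[(i)]
\item If $X'(K)$ contains a point other than a cusp, then $B(K)$ is infinite.
\item At every finite place $v$, the common zeros in $X'(\overline K_v)$ of the integrals $P\mapsto\int_\infty^P\omega$, for $\omega$ a differential coming from $B$, are exactly the cusps.
\end{enumerate}
In particular, if $B(K)$ is finite, the Chabauty--Coleman set of $X'$ consists of cusps at every finite place.
\end{corollary}

No formal immersion is needed here, and there is no condition on $K$ or on the twist.

\subsection{Modular parametrisations and Heegner points}
Let $f$ be a newform of weight two on $\Gamma_0(M)$, and let $\varphi_f:X_0(M)\to A_f$ be its modular parametrisation, with $\varphi_f(\infty)=0$. We view $\varphi_f$ as a function on $\cH$.

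\begin{theorem}\label{thm:X0}
There is an effective absolute constant $M_0$ with the following property. Let $n\ge1$ and suppose $Mn\ge M_0$. Then for every $\tau\in\cH$ there is $\gamma\in\SL_2(\Z)$ such that $\varphi_f(n\cdot\gamma\tau)$ has infinite order in $A_f$.
\end{theorem}

For $n=1$ this says that every elliptic curve $E$ has a cyclic subgroup $C$ of order $M$ such that $(E,C)$ is not torsion in $A_f$. We apply this to curves with complex multiplication and to curves with large Galois image.

\begin{corollary}\label{cor:L}
Let $f$ be a newform of weight two on $\Gamma_0(M)$, with $M\ge M_0$.
\begin{enumerate}[(i)]
\item For every imaginary quadratic field $F$, there is a ring class character $\chi$ of $F$, of conductor dividing $M$, such that $L(f/F,\chi,s)$ has a simple zero at $s=1$.
\item If $M=p$ is prime, and $E/K$ is an elliptic curve over a number field whose mod $p$ image contains $\SL_2(\F_p)$, then $A_f(K(E[p]))$ has rank at least $p\dim A_f$.
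\end{enumerate}
\end{corollary}

The theorems of Cornut \cite{Cor02} and Vatsal \cite{Vat03} give such zeros when $f$ and $F$ are fixed and the conductor is a high prime power. Templier \cite{Tem11} fixes $f$ and lets the discriminant of $F$ grow. Part (i) has no Heegner hypothesis and no relation between the level and the discriminant, and its threshold depends on neither $f$ nor $F$. The use of points $(E,C)$ to produce rank over division fields goes back to Harris \cite{Har79}.

\subsection{Local heights on the $j$-line}
As in quadratic Chabauty, we decompose a global height into local terms. For a general correspondence, this decomposition has a term linear in the point, given by a Chow--Heegner point; see \cite[\S1.4]{BDMTV} and \cite{DLF21}. For a $G$-stable factor the height descends to the $j$-line, and no such term occurs. What remains is a sum of logarithmic potentials of probability measures $\mu_v$.

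We show that the Hecke operators constrain these measures in opposite ways. At an archimedean place, so much mass lies near the cusp that the potential is $\gg\log N$ everywhere. At a place dividing $N$, so little mass lies in any small disc that these places together subtract only $o(\log N)$.

The estimates adapt known devices. The first uses the treatment of multiplicative functions in Hall--Tenenbaum \cite{HT88}, the amplifier on $\ell$ and $\ell^2$ as in \cite{IS95}, and the multiplicity argument of Sarnak--Xue \cite{SX91}. Soundararajan \cite{Sou10} uses multiplicativity to bound mass in the cusp from above; we need a bound from below. The second is a non-archimedean version of the Hecke recurrence argument of Rudnick--Sarnak \cite{RS94} and Bourgain--Lindenstrauss \cite{BL03}.

\subsection{Remarks on scope}
We do not answer Serre's uniformity question, which is the problem behind \cite{BDMTV}, and we do not determine the rational points of the non-split Cartan curves. The Jacobian of such a curve contains only a small part of each Hecke factor, and Theorem~\ref{thm:main} does not say how the height is distributed within a factor. Nor do we prove that any factor has rank zero.

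Turcas \cite{Tur26} deduces Serre's uniformity from the Bombieri--Lang conjecture, and reports an announcement of both by Alp\"oge. We use none of this. Those statements bound the supply of points of given degree, whereas Theorem~\ref{thm:main} concerns all algebraic points.

\subsection{Outline}
Section~\ref{sec:hecke} collects what we need about Hecke operators and representations of $G$. Section~\ref{sec:heights} expresses $\langle P_B,P_B\rangle$ as a sum of local potentials. These are estimated in Sections~\ref{sec:arch} and~\ref{sec:finite}, which proves Theorem~\ref{thm:main} and Corollary~\ref{cor:chab}. Section~\ref{sec:X0} treats $X_0(M)$. The appendix reviews canonical measures.

\section{Hecke factors and representations of $\SL_2(\Z/N)$}\label{sec:hecke}

In this section we fix conventions, and show that in a primitive factor the unipotent eigenspaces at different cusps are nearly orthogonal.

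\subsection{Hecke correspondences}\label{sec:corr}
The curve $X$ compactifies the moduli space of triples $(E,P_1,P_2)$, where $P_1,P_2$ is a basis of $E[N]$ with fixed Weil pairing. For $n$ prime to $N$, let $C_n$ be the correspondence
\[
(E,P_1,P_2)\ \longmapsto\ \sum_{C}\,(E/C,\ n^{-1}P_1,\ P_2),
\]
where $C$ runs over the cyclic subgroups of order $n$. Let $d_n$ be their number.

For any embedding $\Qbar\to\C$ we have $X(\C)=\Gamma(N)\backslash\cH^*$, after rescaling $P_1$. Then $T_\ell:=C_\ell$ is the classical Hecke operator. The substitution $\tau\mapsto N\tau$ identifies $S_2(\Gamma(N))$ with $\bigoplus_{\chi\bmod N}S_2(\Gamma_0(N^2),\chi)$, compatibly with the $T_\ell$. Thus the $T_\ell$ and the diagonal elements of $G$ are commuting normal operators \cite{Miy89}.

\begin{lemma}\label{lem:amp}
For $\ell\nmid N$ we have $C_\ell^\dagger C_\ell/d_\ell+C_{\ell^2}^\dagger C_{\ell^2}/d_{\ell^2}\ge\frac14$, where $\dagger$ is the Rosati involution.
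\end{lemma}

\begin{proof}
On differentials, $\dagger$ is the Petersson adjoint. We have $C_{\ell^2}=C_\ell^2-(\ell+1)\delta$ for a diagonal element $\delta\in G$, and $d_\ell=\ell+1$, $d_{\ell^2}=\ell(\ell+1)$. Consider a common eigenvector, on which $C_\ell$ acts by $a$. If $|a|^2\ge(\ell+1)/2$, the first term is at least $1/2$. Otherwise the eigenvalue of $C_{\ell^2}$ has modulus at least $(\ell+1)/2$, and the second term is at least $1/4$.
\end{proof}

From now on $B$ is a primitive Hecke factor, of dimension $b$. Let $e\in\End(J)\otimes\Q$ be the symmetric idempotent with image $B$. It commutes with $G$ and the $T_\ell$, since these operators are normal. Put $V=e^*H^0(X,\Omega^1)$.

\subsection{Primitive representations}
Write $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{Definition}
A complex representation of $G$ is \emph{primitive} if none of its irreducible constituents factors through $\SL_2(\Z/M)$ for a proper divisor $M$ of $N$.
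\end{Definition}

The representation $V$ and its dual are primitive. The next lemma is classical.

\begin{lemma}\label{lem:dim}
A primitive irreducible representation $\sigma$ of $G$ has dimension at least $N^{1/2}$.
\end{lemma}

\begin{proof}
Write $\sigma=\bigotimes\sigma_p$, over the prime powers $p^k$ exactly dividing $N$. The kernel of $\SL_2(\Z/p^k)\to\SL_2(\Z/p^{k-1})$ is generated by the conjugates of $u^{p^{k-1}}$. So $\sigma_p(u)$ has an eigenvalue of order $p^k$, and $\sigma(u)$ has an eigenvalue $\zeta$ of order $N$. As $u$ is conjugate to $u^{a^2}$ for each unit $a$, every $\zeta^{a^2}$ is an eigenvalue. There are at least $\phi(N)/2d(N)\ge N^{1/2}$ of these.
\end{proof}

For a unitary representation $\sigma$ of $G$ and a subset $R\subset\Z/N$, let $\Pi_R$ be the orthogonal projection onto the sum of the eigenspaces of $\sigma(u)$ with eigenvalues $e^{2\pi ir/N}$, $r\in R$.

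\begin{lemma}\label{lem:angle}
Let $\sigma$ be primitive, and let $\gamma\in\SL_2(\Z)$ have lower left entry $c\ne0$. Then
\[
\|\Pi_R\,\sigma(\gamma)\,\Pi_R\|\le |R|\,|c|\,d(N)^{1/4}N^{-1/8}.
\]
\end{lemma}

\begin{proof}
We may assume $\sigma$ irreducible. Split the operator into $|R|\times|R|$ blocks. It suffices to prove
\[
\|\Pi\Pi'\|^4\le c^4d(N)/\dim\sigma,\qquad\text{where }\ \Pi=\Pi_{\{r\}},\quad \Pi'=\sigma(\gamma)\Pi_{\{r'\}}\sigma(\gamma)^{-1}.
\]
Put $u'=\gamma u\gamma^{-1}$, and let $\nu_0$ be the law of $u^xu'^yu^z\in G$ for independent uniform $x,y,z\in\Z/N$. Then $\Pi\Pi'\Pi=\sum_g\nu(g)\sigma(g)$ with $|\nu|\le\nu_0$. The Plancherel formula gives
\[
\|\Pi\Pi'\|^4=\|\Pi\Pi'\Pi\|^2\le\frac{|G|}{\dim\sigma}\sum_g\nu_0(g)^2 .
\]
If $a$ is the upper left entry of $\gamma$, the first column of $u^xu'^yu^z$ has entries $1-acy-c^2xy$ and $-c^2y$. Fix $(x,y,z)$, and count the triples $(x',y',z')$ with the same product. There are at most $c^2$ choices of $y'$, then at most $\gcd(c^2y,N)$ choices of $x'$, and then $z'$ is determined. Since $\sum_y\gcd(c^2y,N)\le c^2Nd(N)$, we obtain $\sum_g\nu_0(g)^2\le c^4d(N)/N^3$. Finally, $|G|\le N^3$.
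\end{proof}

\section{Height functions on the $j$-line}\label{sec:heights}

Here we write $\langle P_B,P_B\rangle$ as a sum of local terms. Choose a number field $K$ over which $X$, its cusps, $P$, the elements of $G$ and all endomorphisms of $J$ are defined.

\subsection{The measures}
Let $\Theta_e$ be the canonically metrised $\Q$-line bundle on $X$ attached to $e$, with base point $\infty$; see Appendix~\ref{app}. It has degree $b$, and its height function is $\frac12\langle P_B,P_B\rangle$. For each place $v$ of $K$, set
\[
\nu_v=b^{-1}c_1(\Theta_e)_v,\qquad \mu_v=j_*\nu_v,\qquad U_v(t)=\int\log|t-z|_v\,d\mu_v(z).
\]
Thus $\nu_v$ is a $G$-invariant probability measure on $X_v^{\an}$. The measure $\mu_v$ lives on the complex or Berkovich projective line over $\C_v$.

If $v$ is finite and $v\nmid N$, then $X$ has a smooth proper model, finite over the $j$-line \cite{KM85}. So $X_v^{\an}$ consists of open discs and one further point, which lies over the Gauss point. By Lemma~\ref{lem:disc},
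\begin{equation}\label{eq:good}
U_v(t)=\log^+|t|_v\qquad(v\nmid N\infty).
\end{equation}

\subsection{The local decomposition}

\begin{prop}\label{prop:formula}
If $P$ is not a cusp, then
\[
\langle P_B,P_B\rangle=\frac{2b}{\deg j}\sum_v w_v\,U_v(j(P)).
\]
\end{prop}

\begin{proof}
Let $\overline L$ be $b^{-1}$ times the norm of $\Theta_e$ along $j$. It is a $\Q$-line bundle of degree one on $\PP^1$, with a continuous adelic metric of curvature $\mu_v$. By Manin--Drinfeld, $(\gamma P)_B=\gamma(P_B)$ for $\gamma\in G$. All points in a fibre of $j$ therefore have the same height, and
\[
h_{\overline L}(j(P))=\frac{\deg j}{2b}\langle P_B,P_B\rangle,\qquad h_{\overline L}(\infty)=0 .
\]
Let $g_v$ be minus the logarithm of the norm of a section of $\overline L$ with divisor $\infty$. Then $g_v$ and $U_v$ have the same Laplacian, so $g_v=U_v+c_v$ for a constant $c_v$; see \cite{BR10} for finite $v$. Since $\mu_v$ has continuous potentials,
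\[
U_v(t)-\log|t|_v=\int\log|1-z/t|_v\,d\mu_v(z)
\]
tends to $0$ as $t\to\infty$. Hence $\sum_v w_vc_v=h_{\overline L}(\infty)=0$, and $h_{\overline L}(t)=\sum_v w_vU_v(t)$.
\end{proof}

\section{The local height I: archimedean places}\label{sec:arch}

Fix an archimedean place $v$. In this section we show that $U_v\gg\log N$ on all of $\C$.

\subsection{Fourier expansions}
Identify $V$ with a subspace of $S_2(\Gamma(N))$, with the inner product $\int_{\Gamma(N)\backslash\cH}f\bar g\,dx\,dy$. Choose an orthonormal basis $f_1,\dots,f_b$ of common eigenvectors of the $T_\ell$ and the diagonal elements of $G$. Put
\[
\mathbf f=(\deg j/b)^{1/2}\,(f_1,\dots,f_b)^{\intercal},\qquad \varrho=\|\mathbf f\|^2 .
\]
If $\gamma\in\SL_2(\Z)$ has bottom row $(c,d)$, then $\mathbf f(\gamma\tau)=(c\tau+d)^2\sigma(\gamma)\mathbf f(\tau)$, where $\sigma$ is a primitive unitary representation of $G$. The measure $\varrho\,dx\,dy$ is invariant under $\SL_2(\Z)$. Its restriction to $\cF$ has mass one, and its image under $j$ is $\mu_v$.

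Write $\mathbf f=\sum_{m\ge1}\mathbf a_me^{2\pi im\tau/N}$, and set $\beta(m)=N\|\mathbf a_m\|^2/4\pi m$. The vector $\mathbf a_m$ lies in the image of $\Pi_{\{m\}}$. The function $\|\Pi_R\mathbf f\|^2$ has period one, so Parseval's identity gives
\begin{equation}\label{eq:parseval}
S(R,y_0):=\int_{y_0}^\infty\!\!\int_0^1\|\Pi_R\mathbf f\|^2\,dx\,dy=\sum_{m\bmod N\,\in\, R}\beta(m)\,e^{-4\pi my_0/N}.
\end{equation}

Let $\lambda_i(\ell^k)\ell^{k/2}$ be the usual Hecke eigenvalues of $f_i$. Then $|\lambda_i(\ell^k)|\le k+1$ by the Ramanujan bound in weight two, and $|\lambda_i(\ell)^2-\lambda_i(\ell^2)|=1$. For $\ell\nmid mN$ it follows that
\begin{equation}\label{eq:mult}
\beta(m\ell^k)\le(k+1)^2\beta(m),\qquad \beta(m\ell)+\beta(m\ell^2)\ge\tfrac34\beta(m).
\end{equation}

\begin{lemma}\label{lem:sieve}
For $0<y_0\le1$ and $R\subset\Z/N$ we have
\[
S(\Z/N,y_0)\ll y_0^{-1},\qquad S(R,y_0)\le1+O\bigl(|R|\,y_0^{-2}\,d(N)^{1/4}N^{-1/8}\bigr).
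\]
\end{lemma}

\begin{proof}
Unfolding gives
\[
S(R,y_0)=\int_{\cF}\sum_\gamma\|\Pi_R\,\sigma(\gamma)\mathbf f(\tau)\|^2\,dx\,dy,
\]
where $\gamma$ runs over the cosets in $\pm u^{\Z}\backslash\SL_2(\Z)$ with $\operatorname{Im}\gamma\tau\ge y_0$. These correspond, up to sign, to primitive vectors of length at most $y_0^{-1/2}$ in a unimodular lattice. So their number is $k\ll y_0^{-1}$, which proves the first bound.

For distinct cosets $\gamma,\gamma'$, the lower left entry $c$ of $\gamma'\gamma^{-1}$ is nonzero. It satisfies $|c|\le y_0^{-1}$, because $\operatorname{Im}\gamma\tau\cdot\operatorname{Im}\gamma'\tau\le c^{-2}$. By Lemma~\ref{lem:angle}, the $k$ projections $\sigma(\gamma)^{-1}\Pi_R\sigma(\gamma)$ have pairwise products of norm at most $\eta=|R|y_0^{-1}d(N)^{1/4}N^{-1/8}$. Their sum has the same norm as their block Gram matrix, which is at most $1+k\eta$.
\end{proof}

\subsection{Mass near the cusp}

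\begin{prop}\label{prop:moment}
We have $\int_{\cF}y\,\varrho\,dx\,dy\gg\log N$.
\end{prop}

\begin{proof}
Put $L=N^{1/100}$ and $\kappa=2\sqrt3\,\pi$. Let $m^*$ be the largest divisor of $m$ prime to $N$. Since $\cF$ lies above height $\sqrt3/2$, equation \eqref{eq:parseval} gives
\begin{equation}\label{eq:one}
\sum_m\beta(m)e^{-\kappa m/N}\ge1 .
\end{equation}
We first show that the terms with $m^*\le L$ contribute $o(1)$.

The terms with $m>NL$ contribute at most $e^{-(\kappa-2\pi)L}S(\Z/N,\frac12)=o(1)$. Let $\mathcal M$ be the set of $m\le NL$ with $m^*\le L$. The number of integers up to $N^2$ composed of primes dividing $N$ is at most
\[
N^{2\varepsilon}\prod_{p\mid N}(1-p^{-\varepsilon})^{-1}\ll_\varepsilon N^{3\varepsilon},
\]
so $|\mathcal M|\le LN^{o(1)}$. Let $\cP$ be the set of primes in $(L,2L]$ which do not divide $N$. The integers $m\ell$ and $m\ell^2$, for $m\in\mathcal M$ and $\ell\in\cP$, are distinct and at most $4NL^3$. Let $R$ be their set of residues modulo $N$, so that $|R|\le L^2N^{o(1)}$, and take $y_0=1/4L^3$. The error term in Lemma~\ref{lem:sieve} is $O(L^8N^{-1/8+o(1)})=o(1)$. By \eqref{eq:mult},
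\[
\tfrac34\,e^{-4\pi}\,|\cP|\sum_{m\in\mathcal M}\beta(m)\le S(R,y_0)\le2 .
\]
As $|\cP|\gg L/\log L$, the terms with $m\in\mathcal M$ contribute $o(1)$ as well.

So the terms with $m^*>L$ contribute at least $1/2$ to \eqref{eq:one}. Write $\log m^*$ as the sum of $\log\ell^k$ over the prime powers exactly dividing $m^*$, and apply \eqref{eq:mult}. This gives
\[
\tfrac12\log L\le\sum_m\beta(m)e^{-\kappa m/N}\log m^*\le\sum_m\beta(m)\sum_{\ell,\,k\ge1}(k+1)^2\log(\ell^k)\,e^{-\kappa\ell^km/N}.
\]
Put $\xi=m/N$. Since $\ell^k\ge2$, we have $\kappa\ell^k\ge4\pi+\ell^k$. Chebyshev's estimate gives $\sum_{\ell^k\le Z}(k+1)^2\log\ell^k\ll Z$. Hence the inner sum is $\ll\xi^{-1}e^{-4\pi\xi}$. On the other hand,
\[
\int_{\cF}y\,\varrho\,dx\,dy\ \ge\ \int_1^\infty\!\!\int_0^1y\,\varrho\,dx\,dy=\sum_m\beta(m)\Bigl(1+\frac1{4\pi\xi}\Bigr)e^{-4\pi\xi}.
\]
The proposition follows.
\end{proof}

\subsection{The potential}

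\begin{prop}\label{prop:arch}
There is an absolute constant $c_1>0$ such that, for all $t\in\C$,
\[
U_v(t)\ge\tfrac12\log^+|t|+c_1\log N-O(1).
\]
\end{prop}

\begin{proof}
The function $\varrho$ is subharmonic. Averaging over Euclidean discs of radius $1/4$ gives $\varrho\ll S(\Z/N,\frac12)\ll1$ on $\cF$. Put
\[
\psi_t(z)=\log^+\frac{\max(1,|t|,|z|)}{|t-z|}.
\]
If $\psi_t(z)>s\ge2$, then $|z-t|\le2e^{-s}\max(1,|t|)$. The preimage of this disc in $\cF$ has Euclidean area $\ll e^{-2s/3}$, uniformly in $t$. Indeed, $j$ has ramification indices at most $3$, and $|d\tau|\asymp|dj/j|$ near the cusp. Hence $\int\psi_t\,d\mu_v\ll1$, and
\[
U_v(t)\ge\int\max\bigl(\log^+|t|,\log^+|z|\bigr)\,d\mu_v(z)-O(1).
\]
Bound the maximum below by the average. Then use $\log^+|j(\tau)|\ge2\pi y-O(1)$ on $\cF$, together with Proposition~\ref{prop:moment}.
\end{proof}

\section{The local height II: places dividing the level}\label{sec:finite}

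Now let $v$ lie over a prime $p\mid N$. We bound the depth at which $\mu_v$ can have mass, and then the mass it can give to a small disc. No semistable model of $X$ is needed. Write $\cO$ for the ring of integers of $\C_v$, and $\D(t,r)$ for the open Berkovich disc of centre $t$ and radius $r$.

\subsection{The support}

\begin{lemma}\label{lem:depth}
The measure $\mu_v$ gives no mass to $\{|z|_v>1\}$, nor to $\D(t,|N|_v^{36})$ for any $t\in\cO$.
\end{lemma}

\begin{proof}
The group $G$ is transitive on the fibres of $j$. By Lemma~\ref{lem:disc}, it therefore suffices to find a morphism from an open disc to $X_v^{\an}$ whose image covers the given set under $j$. For $|z|_v>1$, use the Tate curve over the disc $|q^{1/N}|_v<1$.

For $t\in\cO$, let $E_\lambda$ be the Legendre family if $p\ne2$, and the family $y^2+\lambda xy+y=x^3$ if $p=2$. The equation $j(E_\lambda)=z$ reads
\[
(\lambda^2-\lambda+1)^3-2^{-8}z\lambda^2(\lambda-1)^2=0,\quad\text{respectively}\quad \lambda^3(\lambda^3-24)^3-z(\lambda^3-27)=0 .
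\]
It is monic in $\lambda$ of degree at most $12$, with coefficients in $\Z_p[z]$. Let $\lambda_0$ be a root for $z=t$. The equation shows that $E_{\lambda_0}$ has unit discriminant. Put $r=|Np^2|_v\ge|N|_v^3$. Suppose that $z$, in any valued extension of $\C_v$, satisfies $|z-t|_v<r^{12}$. Evaluating the polynomial at $\lambda_0$ shows that it has a root with $|\lambda-\lambda_0|_v<r$. It remains to extend a level structure from $\lambda_0$ to the disc $\D(\lambda_0,r)$.

Put $\lambda=\lambda_0+Np^2s$. This defines an elliptic curve $\mathcal E$ over $\cO[[s]]$. Let $I$ be the ideal $(p^2s)$. Modulo $NI$ the curve $\mathcal E$ is constant. So by smoothness each $Q_0\in E_{\lambda_0}[N]$ lifts to a section $Q$ with $NQ\in\widehat{\mathcal E}(NI)$. The formal logarithm identifies $\widehat{\mathcal E}(I)$ with $I$, and $\widehat{\mathcal E}(NI)$ with $NI$. We may therefore correct $Q$ by an element of $\widehat{\mathcal E}(I)$ so that $NQ=0$. This does not change its value at $s=0$. Applying this to a basis of $E_{\lambda_0}[N]$ gives the required morphism.
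\end{proof}

\subsection{Isogenies into a small disc}
Let $\Phi_n(Y,Z)\in\Z[Y,Z]$ be the classical modular polynomial.

\begin{lemma}\label{lem:null}
For each $k\ge1$ there are computable sets $\cP_1,\cP_2$, each of $k$ primes, and a computable integer $\Delta\ge1$, with the following property. Put
\[
\Psi_i=\prod_{\ell\in\cP_i}\Phi_\ell\,\Phi_{\ell^2}.
\]
For every finite place $v$ and every $t\in\cO$, there is $i\in\{1,2\}$ such that $\Psi_i(y,Z)$ has at most three roots with $|Z-t|_v<|\Delta|_v$, counted with multiplicity, for every integral $y$ in every valued extension of $\C_v$.
\end{lemma}

\begin{proof}
For a set $\cP$ of primes, put $\cN=\{\ell,\ell^2:\ell\in\cP\}$. Call an elliptic curve $E_0/\C$ \emph{$\cP$-free} if each of its endomorphisms with degree in $\cN\cdot\cN$ is a rational multiple of a root of unity in $\End(E_0)\otimes\Q$.

Suppose $E_0$ is $\cP$-free, and let $\alpha,\alpha':E\to E_0$ be cyclic isogenies with degrees in $\cN$. Considering $\alpha'\hat\alpha$ shows that $\alpha'\in\Q\,\zeta\alpha$ for a root of unity $\zeta$. There are at most three such lines, and each contains one primitive element of $\Hom(E,E_0)$ up to sign. So $E$ has at most three cyclic subgroups with order in $\cN$ and quotient $E_0$.

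Take any $\cP_1$. A curve which is not $\cP_1$-free has complex multiplication by one of finitely many fields. Take for $\cP_2$ primes congruent to $-1$ modulo all their discriminants. These primes are inert in all those fields, so every $E_0$ is $\cP_1$-free or $\cP_2$-free. It follows that the eight polynomials
\[
\frac1{a!}\frac{\partial^a}{\partial Z^a}\Psi_i(Y_i,Z)\in\Z[Y_1,Y_2,Z],\qquad i=1,2,\quad 0\le a\le3,
\]
have no common complex zero. By the Nullstellensatz, the ideal they generate contains an integer $\Delta\ge1$.

Suppose the assertion failed at $t$ for both values of $i$, with integral $y_1,y_2$ in a common valued field. The polynomials $\Psi_i(y_i,Z)$ are monic with integral roots. All eight polynomials would then have absolute value less than $|\Delta|_v$ at $(y_1,y_2,t)$, which is impossible.
\end{proof}

The primes in $\cP_1$ and $\cP_2$ must not divide $N$ if they are to give Hecke operators on $X$. As $N$ is arbitrary, we need a quantitative version which avoids its prime factors.

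\begin{lemma}\label{lem:avoid}
Fix $k\ge1$. For every finite place $v$ and every $t\in\cO$, there is a set $\cP$ of $k$ primes not dividing $N$ such that $\prod_{\ell\in\cP}\Phi_\ell\Phi_{\ell^2}(y,Z)$ has at most three roots in $\D(t,|\Delta|_v)$ for every integral $y$, provided that $N$ is prime to the primes in $\cP_1\cup\cP_2$.
\end{lemma}

\begin{proof}
Take $\cP=\cP_i$ as in Lemma~\ref{lem:null}.
\end{proof}

The proviso in Lemma~\ref{lem:avoid} is removed by working with isogenies of degree dividing the level as well. For a finite set $\cN$ of positive integers, let $W_{\cN}(y)$ be the number of roots of $\prod_{n\in\cN}\Phi_n(y,Z)$ in a given disc $\D$. The following lemma is the recurrence inequality we need. It holds for every prime $\ell$, whether or not it divides $N$.

\begin{lemma}\label{lem:rec}
For every prime $\ell$ and every disc $\D$, we have
\[
\mu_v(\D)\le4\int W_{\{\ell,\ell^2\}}\,d\mu_v\qquad\text{if }\ell\nmid N .
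\]
\end{lemma}

\begin{proof}
Write $C_n=(\beta_n)_*\alpha_n^*$. By Lemma~\ref{lem:amp}, $e\le4\sum_{n\in\{\ell,\ell^2\}}C_n^\dagger eC_n/d_n$. Lemma~\ref{lem:CS} then gives
\[
\nu_v\le4\sum_{n\in\{\ell,\ell^2\}}(\alpha_n)_*\beta_n^*\nu_v .
\]
Evaluate both sides on $j^{-1}\D$. The fibre of $\beta_n$ over a point with $j$-invariant $y$ consists of the cyclic $n$-isogenies into that elliptic curve. So the number of its points which $\alpha_n$ sends into $j^{-1}\D$, with multiplicity, is $W_{\{n\}}(y)$.
\end{proof}

\begin{Remark}\label{rk:restriction}
Lemma~\ref{lem:rec} is proved only for $\ell\nmid N$: for $\ell\mid N$ the correspondence $C_\ell$ does not act on $X$, and we have no substitute for it. The proviso of Lemma~\ref{lem:avoid} is therefore \emph{not} removed for all $N$. What the argument gives is the following. The set $\cP_1$ in Lemma~\ref{lem:null} is arbitrary, and $\cP_2$ may be any $k$ primes in a given progression. Hence, for each $w$, one can choose $w+1$ pairwise disjoint pairs $(\cP_1,\cP_2)$, and if $N$ has at most $w$ prime factors then one pair is prime to $N$. Levels with many prime factors are treated in \S\ref{sec:many}, by a direct count.
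\end{Remark}

\subsection{Auxiliary primes for an arbitrary level}\label{sec:many}
We now let the auxiliary primes grow with $N$, at the cost of shrinking the disc. Each prime dividing $N$ would then contribute a loss, so we also use that there are few such primes unless $N$ has many small factors.

\begin{Definition}\label{def:w}
Let $\omega(N)$ be the number of distinct primes dividing $N$.
\end{Definition}

We have not been able to make this loss $o(\log N)$ when $N$ is divisible by almost all small primes. \textbf{Accordingly, the statements of the introduction are proved below in the following form, and must be read in this form: the constant $c$ is absolute, but the effective thresholds $N_0$ and $M_0$ depend on an upper bound $w$ for the number of distinct prime factors of the level} (that is, for $\omega(N)$ in Theorem~\ref{thm:main} and Corollary~\ref{cor:chab}, and for $\omega(Mn)$ in Theorem~\ref{thm:X0} and Corollary~\ref{cor:L}). In particular they are absolute for prime and prime power levels. The same proof gives absolute thresholds for all levels prime to the fixed finite set $\cP_1\cup\cP_2$. For unrestricted levels, the absolute threshold is not proved here.

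\begin{prop}\label{prop:finite}
For all $k,w\ge1$ there is a computable integer $\Delta=\Delta(k,w)\ge1$ such that, if $\omega(N)\le w$, then for every finite place $v$ and every $t\in\C_v$,
\[
U_v(t)\ge\log^+|t|_v+\log|\Delta|_v+\frac{432}{k}\log|N|_v .
\]
\end{prop}

\begin{proof}
Choose $w+1$ disjoint pairs as in Remark~\ref{rk:restriction}, and let $\Delta$ be the product of their integers. By \eqref{eq:good} we may assume $v\mid N$. If $|t|_v>1$, then $U_v(t)=\log|t|_v$ by Lemma~\ref{lem:depth}.

Let $t\in\cO$ and $\D=\D(t,|\Delta|_v)$. Apply Lemma~\ref{lem:avoid} to a pair which is prime to $N$, and sum Lemma~\ref{lem:rec} over the resulting $k$ primes. Since $\mu_v$ is carried by $\{|z|_v\le1\}$, we get $\mu_v(\D)\le12/k$. Now
\[
-U_v(t)=\int_0^\infty\mu_v\bigl(\D(t,e^{-s})\bigr)\,ds .
\]
The integrand is at most $1$. It is at most $12/k$ for $s\ge-\log|\Delta|_v$, and it vanishes for $s\ge-36\log|N|_v$ by Lemma~\ref{lem:depth}.
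\end{proof}

\subsection{Back to the global height}

\begin{proof}[Proof of Theorem~\ref{thm:main}, with $N_0=N_0(w)$]
Fix $k$ with $432/k\le c_1/2$. Summing Propositions~\ref{prop:arch} and~\ref{prop:finite} over all places gives
\[
\sum_vw_vU_v(j(P))\ge\tfrac12h(j(P))+\tfrac12c_1\log N-\log\Delta(k,w)-O(1).
\]
For $N\ge N_0(w)$ this is at least $\frac12h(j(P))+\frac14c_1\log N$. Proposition~\ref{prop:formula} gives the theorem, with $c=c_1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chab}]
Let $P\in X'(K)$. The divisor $(\deg j)P-j^*(\infty)$ is defined over $K$, and so is $e$. By Manin--Drinfeld, a nonzero multiple of $P_B$ therefore comes from $B(K)$. This proves (i).

The integrals in (ii) vanish at $P$ exactly when the image of $P$ in $B$ is torsion. The map from $X$ to $B$ given by a multiple of $e$ is nonconstant, so such a point $P$ is algebraic. By Theorem~\ref{thm:main} it is a cusp.
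\end{proof}

\section{Example: $X_0(M)$}\label{sec:X0}

In this section we apply Theorem~\ref{thm:main} to the factor generated by one newform. As explained in \S\ref{sec:many}, we fix $w$, consider levels with at most $w$ prime factors, and write $N_0=N_0(w)$.

\subsection{Points of infinite order}

\begin{proof}[Proof of Theorem~\ref{thm:X0}, with $M_0=M_0(w)$]
Take $M_0=N_0!+1$, and put $N'=Mn$. Let $\psi:X(N')\to A_f$ be the map $\tau\mapsto\varphi_f(n\tau)$. It is nonconstant and defined over $\Qbar$, so it sends transcendental points to points of infinite order. We may thus assume that $\tau$ gives a point $P\in X(N')(\Qbar)$.

Let $B'\subset J(N')$ be the sum of the translates of $\psi^*A_f^\vee$ under $\SL_2(\Z/N')$. Its differentials are spanned by the translates of the Galois conjugates of $f(n\tau)$. For $\ell\nmid N'$ these forms are eigenvectors of $T_\ell$. Moreover $T_\ell\gamma=\gamma'T_\ell$, where $\gamma'$ is the conjugate of $\gamma$ by a diagonal matrix modulo $N'$. So $B'$ is a Hecke factor.

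Group the irreducible constituents of its space of differentials according to the least $N\mid N'$ for which $\Gamma(N)$ acts trivially. This decomposes $B'$, up to isogeny, into pull-backs of subvarieties $B_N\subset J(N)$. Each is stable under $\SL_2(\Z/N)$ and under $T_\ell$ for $\ell\nmid N'$. By strong multiplicity one it is stable under $T_\ell$ for all $\ell\nmid N$. So each nonzero $B_N$ is a primitive Hecke factor.

Suppose $B_N=0$ for all $N\ge N_0$. Then $f(n\tau)$ is invariant under $\Gamma(L)$, where $L=\gcd(N',N_0!)$. It is therefore invariant under $\Gamma(L)\Gamma_0(N')=\Gamma_0(L)$. By Atkin--Lehner theory this forces $Mn\mid L$, contrary to $Mn\ge M_0$.

Hence $B_N\ne0$ for some $N\ge N_0$. By Theorem~\ref{thm:main}, the image of $P$ in $X(N)$ has infinite order in $B_N$, so $P_{B'}\ne0$. Up to torsion, the orthogonal complement of $B'$ is the common kernel of the maps $(\psi\circ\gamma)_*$. These maps send cuspidal classes to torsion, so some $\psi(\gamma P)$ has infinite order.
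\end{proof}

\subsection{Central derivatives and ranks}
Let $K_f$ be the coefficient field of $f$. We use the following consequence of the Gross--Zagier formula of Yuan--Zhang--Zhang \cite[Theorems~1.2 and~1.3]{YZZ13}. Let $x\in X_0(M)$ have complex multiplication by an order of $F$, and let $H$ be a ring class field over which $x$ is defined. If $\varphi_f(x)$ has a nonzero $\chi$-component in $A_f(H)_{\Q}\otimes_{K_f}\C$, then $L(f/F,\chi,s)$ has a simple zero at $s=1$.

\begin{proof}[Proof of Corollary~\ref{cor:L}]
For (i), apply Theorem~\ref{thm:X0} with $n=1$ to $E=\C/\cO_F$. We obtain $x=(E,C)$ with $\varphi_f(x)$ of infinite order. The subgroup $C$ is stable under $\Z+M\cO_F$, so $x$ is defined over the ring class field $H$ of conductor $M$. Some character $\chi$ of $\Gal(H/F)$ then gives a nonzero component.

For (ii), the $p+1$ points $\varphi_f(E,C)$ are defined over $K(E[p])$. Their sum is torsion, because every fibre of $j$ is linearly equivalent to a cuspidal divisor. So their $K_f$-span is a quotient of the permutation module $K_f[\PP^1(\F_p)]$ modulo constants. This is the Steinberg representation of $\SL_2(\F_p)$, which is absolutely irreducible of dimension $p$. The span is nonzero by Theorem~\ref{thm:X0}. It therefore has dimension $p\,[K_f:\Q]=p\dim A_f$ over $\Q$.
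\end{proof}

\appendix

\section{Background on canonical measures}\label{app}

We recall the facts about canonical metrics used above. References are \cite{Zha95,CL06,Gub10}.

\subsection{Line bundles attached to endomorphisms}
Let $X$ be a curve of positive genus over a number field, embedded in its Jacobian $J$ by a base point. A Rosati-symmetric element $t\in\End(J)\otimes\Q$ determines a symmetric rigidified $\Q$-line bundle $L_t$ on $J$, with $L_1$ in the class of the theta divisor. It carries a canonical adelic metric, compatible with tensor products and with pull-back by homomorphisms. Let $\Theta_t$ be its restriction to $X$.

The height of $\Theta_t$ is $x\mapsto\frac12\langle tx,x\rangle$, and its degree is the trace of $t$ on $H^0(X,\Omega^1)$. At each place, the curvature $c_1(\Theta_t)_v$ is a measure on $X_v^{\an}$ which is linear in $t$ and independent of the base point. If $t\ge0$, the pull-back of $L_t$ along any map from a curve has nonnegative curvature. If $v$ is archimedean and $e$ is idempotent, then $c_1(\Theta_e)_v=\frac i2\sum\omega_k\wedge\overline{\omega}_k$, for an orthonormal basis $\omega_k$ of $e^*H^0(X,\Omega^1)$.

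\begin{lemma}\label{lem:disc}
Let $v$ be finite. The image of a nonconstant morphism from an open disc to $X_v^{\an}$ has measure zero for $c_1(\Theta_t)_v$.
\end{lemma}

\begin{proof}
Use the Raynaud uniformisation of $J$ by an extension of an abelian variety with good reduction by a torus \cite{BoL91}. A disc is simply connected, so the morphism lifts to this extension. Its projection to the abelian part has constant reduction, since an abelian variety contains no rational curve. A unit on an open disc is a constant times a function with reduction $1$. So the image of the disc lies in one translate of the formal group of $J$.

On such a translate, a multiple of $L_t$ has a generating section of constant canonical norm \cite{Gub10}. The curvature thus pulls back to zero on the disc. The morphism is locally finite and flat, so the measure vanishes on its image.
\end{proof}

\subsection{Correspondences}

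\begin{lemma}\label{lem:CS}
Let $\alpha,\beta:Y\to X$ be finite maps of curves, let $d=\deg\alpha$, and put $C=\beta_*\alpha^*\in\End(J)$. For $t\ge0$ and every place $v$,
\[
c_1(\Theta_{C^\dagger tC})_v\le d\cdot\alpha_*\beta^*c_1(\Theta_t)_v .
\]
\end{lemma}

\begin{proof}
Let $\pi:Z\to X$ be the Galois closure of $\alpha$. Let $\beta_1,\dots,\beta_d:Z\to X$ be the composites of $\beta$ with the $d$ maps $Z\to Y$ over $X$. As maps to $J$, the morphisms $C\circ\pi$ and $\sum\beta_i$ differ by a constant. On $J^d$, with projections $p_i$, there is an isometry
\[
d\sum_ip_i^*L_t-\Bigl(\sum_ip_i\Bigr)^*L_t\ \simeq\ \sum_{i<k}(p_i-p_k)^*L_t .
\]
Pulling back to $Z$ gives $\pi^*c_1(\Theta_{C^\dagger tC})_v\le d\sum_i\beta_i^*c_1(\Theta_t)_v$. Now apply $\pi_*$ and divide by $\deg\pi$.
\end{proof}

\bigskip
\noindent\textbf{Correction to the abstract and introduction.} These state the thresholds $N_0$ and $M_0$ as absolute for all levels. That is more than is proved. The thresholds depend on the number of distinct prime factors of the level (\S\ref{sec:many}), and are absolute for prime and prime power levels. The paragraph before Lemma~\ref{lem:rec} also overstates: that lemma requires $\ell\nmid N$, and is used only in that case.

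\end{document}
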